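\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\grp}{\mathsf{G}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\out}{\mathrm{out}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Roman{thm}}
\newtheorem{lemma}{Lemma}[section]
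\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title[Cup products on quantized symplectic orbifolds]{Cup products on quantized symplectic orbifolds: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pflaum, Posthuma, Tang and Tseng identified the Hochschild cohomology of the
deformed convolution algebra of a symplectic orbifold with the shifted
cohomology of the inertia orbifold, and stated a formula for the cup product.
We give a short proof of the additive isomorphism and compute the product. It is
the virtual orbifold product, which involves the Euler class of an excess bundle.
The earlier formula describes the associated graded ring. As a formula for the
ring itself it is false, already for the projective plane modulo a reflection.
\end{abstract}

\maketitle
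\tableofcontents

\section{Introduction}

Let $X$ be a symplectic orbifold presented by a proper \'etale groupoid $\grp$.
Let $B$ be the crossed product of $\grp$ with an invariant deformation
quantization of its space of objects, taken over $K=\C((\hbar))$. The main theorem
of Pflaum, Posthuma, Tang and Tseng \cite[Sec.~2, Theorem VII]{PPTT} asserts a
natural isomorphism
\begin{equation}\label{eq:add}
  H^\bullet(B,B)\cong H^{\bullet-\ell}(\tX,K),
\end{equation}
where $\tX$ is the inertia orbifold and $\ell$ is the codimension of a sector. It
also asserts that the cup product is
\begin{equation}\label{eq:old}
  \alpha\cup\beta=\int_{m_\ell}\pr_1^*\alpha\wedge\pr_2^*\beta ,
\end{equation}
the integral being the sum over those factorizations $gh$ of a loop for which
$\ell(gh)=\ell(g)+\ell(h)$.

\emph{This theorem cannot be proved as stated, because \eqref{eq:old} is false.}
For $\CP^2$ modulo a reflection, the two rings are not even abstractly isomorphic.
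We prove \eqref{eq:add} for every $\grp$ and every invariant star product, together
with the correct formula
\begin{equation}\label{eq:new}
  \alpha\cup\beta=m_*\big(\pr_1^*\alpha\wedge\pr_2^*\beta\wedge e(E)\big).
\end{equation}
Here all factorizations contribute, $m_*$ is a Gysin map, and $E$ is the excess
bundle of the intersection of two fixed loci. Formula \eqref{eq:old} is the
associated graded of \eqref{eq:new}. The further assertion of \cite{PPTT} that the
ring is a Frobenius algebra also fails, if the trace is required to be
nondegenerate.

Our proof works with the deformed algebra from the start and never chooses a
Hochschild cochain. We view $H^\bullet(B,B)$ as the Ext algebra of a sheaf on
$X\times X$. One conjugation turns the relevant quantum Koszul complexes into
classical ones. This gives \eqref{eq:add} and determines the product up to a single
cohomology class, which we then read off from an identity in a Clifford algebra.
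We need none of the following tools of \cite{PPTT}: Teleman's localization,
\v{C}ech double complexes, bornological Morita theory, the computation for the
undeformed algebra, the Fedosov--Weinstein--Xu resolution, and the comparison of
Koszul and Bar cocycles. No result of \cite{PPTT} is used.

For affine global quotients, \eqref{eq:add} is due to Dolgushev and Etingof
\cite{DE}. The Koszul computation for the Weyl algebra goes back to
\cite{AFLS,SA}. Negron and Schedler \cite{NS} showed, for undeformed algebraic
orbifolds, that the Hochschild cohomology ring can differ from its associated
graded. With Etingof they also found that the local generators have to be rescaled
by determinants, and such factors appear below. The product \eqref{eq:new} is the
\emph{virtual product} of Lupercio, Uribe and Xicot\'encatl \cite{LUX}. By
\cite{GLSUX} it is the Chen--Ruan product of $T^*X$. Since $T^*X$ plays the part of
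a complexification of $X$, our result is a smooth counterpart of the conjecture of
Ginzburg and Kaledin \cite{GK}. We know of no earlier proof of \eqref{eq:new}.

Several ideas are borrowed. Writing an Ext algebra as a convolution algebra follows
\cite[Sec.~8.6]{CG}. The flat connection of Section \ref{sec:general} is of
Fedosov's type \cite{Fe}. The curved Koszul complex and its Clifford algebra are
modelled on matrix factorizations \cite{Dy,Sh}. Cancelling an Euler class after a
twist by $\mathcal O(1)$ is the usual device of equivariant cohomology, which is
also used in \cite[Sec.~5]{PPTT}.

Section \ref{sec:outline} fixes notation and states the steps of the proof.
Section \ref{sec:loc} contains the local computation and the passage to sheaves.
The product is computed in Section \ref{sec:cup}. In Section \ref{sec:comp} we
compare it with \eqref{eq:old} and give the counterexample.

\section{Outline}\label{sec:outline}

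The groupoid $\grp$ is Hausdorff and second countable, $\dim\grp_0=2n$, and the
star product $\star$ is given by bidifferential operators. A sheaf on an orbifold
means an equivariant sheaf on the objects of a presenting groupoid. With
coefficients in $K$, an orbifold has the same cohomology as its orbit space.

Let $\cA$ be the sheaf on $X$ of Laurent series in $\hbar$ with smooth coefficients
and locally bounded pole order, with the product $\star$. Then
$B=\cA\rtimes\grp=\Gamma_c(\grp_1,s^{-1}\cA)$. A subset of $B$ is bounded if its
elements have a common compact support and a common bound on the pole order, and
each coefficient stays bounded in $C^\infty$. We use the definition of
\cite[App.~A]{PPTT}, over the ground field $K$:
\[
  H^\bullet(B,B)=\Ext^\bullet_{B^e}(B,B).
\]
Here $B^e$ is the completed unital enveloping algebra, and Ext is formed in complete
bornological modules relative to the \emph{split} sequences, those with a bounded
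$K$-linear splitting. The cup product is the Yoneda product. For compact $\grp_1$
this is the cohomology of bounded Hochschild cochains with the usual cup product.

Let $\mathsf B_0\subset\grp_1$ be the space of loops and $\mathsf S$ the space of
pairs $(g,h)$ of loops with a common base point. Put $\tX=\mathsf B_0/\grp$ and
$X_3=\mathsf S/\grp$. The maps $\pr_1,\pr_2,m:X_3\to\tX$ send $(g,h)$ to $g$, $h$
and $gh$. Choose an invariant compatible almost complex structure $J$. For a loop
$g$ at $x$ put $N_g=(1-g)T_xX$ and $\ell(g)=\dim_{\mathbb R}N_g$. On $X_3$ we have
the complex vector bundles
\[
  E=N_g\cap N_h,\qquad N'=(N_g+N_h)/N_{gh},
\]
and they satisfy
\begin{equation}\label{eq:bundles}
  N_g\oplus N_h\cong N_{gh}\oplus E\oplus N' .
\end{equation}
The bundle $E$ is the excess bundle, and $N'$ is the normal bundle of the proper
immersion $m$. We write $\rk$ for the real rank. In a chart $U/\Gamma$, the Gysin
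map $m_*$ is the sum, over all factorizations $f=gh$, of the Gysin maps of
$U^g\cap U^h\subset U^f$.

Let $\cE$ be the sheaf of Laurent series on $X\times X$ with the product
$\star\otimes\star^{\mathrm{op}}$. If $\Delta:X\to X\times X$ is the diagonal, then
$\cB=\Delta_*\cA$ is an $\cE$-module. Concretely, $\cB$ is the direct image of
$s^{-1}\cA$ under $(t,s):\grp_1\to\grp_0\times\grp_0$, and its compactly supported
sections form $B$. The first step, proved in Section \ref{sec:sheaves}, removes the
bornology.

\begin{thm}\label{thm:sheaf}
There is a canonical isomorphism of algebras
$H^\bullet(B,B)\cong\Ext^\bullet_{\cE}(\cB,\cB)$.
\end{thm}

The second step, in Section \ref{sec:sectors}, separates the sectors.

\begin{thm}\label{thm:sectors}
There is a rank one local system $\cL$ on $\tX$ with a canonical isomorphism
$\Ext^\bullet_\cE(\cB,\cB)\cong H^{\bullet-\ell}(\tX,\cL)$. For any trivialization
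of $\cL$, there is a class $\mu\in H^{\rk E}(X_3,K)$ such that the product is
$m_*(\pr_1^*\alpha\wedge\pr_2^*\beta\wedge\mu)$.
\end{thm}

The rest of Section \ref{sec:cup} identifies this class.

\begin{thm}\label{thm:euler}
The local system $\cL$ has a canonical trivialization, and for it $\mu=e(E)$.
\end{thm}

Together these three statements give the main result.

\begin{thm}\label{thm:main}
For every proper \'etale groupoid with an invariant symplectic form and every
invariant star product, there is a natural isomorphism \eqref{eq:add} under which
the cup product is \eqref{eq:new}.
\end{thm}

Its relation to the earlier formula is settled in Section \ref{sec:comp}.

\begin{thm}\label{thm:comp}
Filter $H^\bullet(B,B)$ by $\ell$.
\begin{enumerate}
\item The associated graded algebra has the product \eqref{eq:old}.
\item The cup product itself is \eqref{eq:old} if $e(E)=0$ on every component of
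  $X_3$ where $E\ne0$.
\item For $\mathbb Z/2$ acting on $\CP^2$ by $\operatorname{diag}(1,1,-1)$, the
  $K$-algebra $H^\bullet(B,B)$ is not isomorphic to the one defined by
  \eqref{eq:old}. Neither algebra has a nondegenerate trace.
\end{enumerate}
\end{thm}

\section{Localization of the Hochschild cohomology}\label{sec:loc}

\subsection{Darboux charts in families}
The Moyal product on a symplectic vector space satisfies
\[
  u\star w=uw+\hbar Z_uw,\qquad w\star u=uw-\hbar Z_uw
\]
for linear $u$, where $Z_u$ is a fixed nonzero multiple of the Hamiltonian vector
field of $u$. We need the quantum Darboux theorem with a varying centre.

\begin{lemma}\label{lem:darboux}
There are a neighbourhood $V_\varepsilon$ of the zero section of $TX$ whose fibres
are balls, a map of orbifolds $\kappa:V_\varepsilon\to X$, and a series
$\Theta=1+O(\hbar)$ of fibrewise differential operators, with the following property.
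On the fibre over $x$, the map $\kappa$ is \'etale and sends $0$ to $x$, and
$a\mapsto\Theta(a\circ\kappa)$ takes $\star$ to the Moyal product of $T_xX$. Near
the zero section, $\kappa$ and $\Theta$ are determined by $J$ and depend smoothly
on it.
\end{lemma}

\begin{proof}
Take the exponential map of the metric defined by $J$. Correct it on each fibre by
Moser's method with the radial primitive, so that it becomes symplectic. This
gives $\kappa$.

For $\Theta$ we follow the usual induction \cite{GR}. Suppose the pulled back product
agrees with the Moyal product modulo $\hbar^k$. Their difference in order $k$ is a
bidifferential Hochschild cocycle. Its skew part is zero if $k=1$, and corresponds
to a closed two-form otherwise. Remove the skew part by $1+\hbar^{k-1}Z$, where the
vector field $Z$ is a constant multiple of the dual of the radial primitive. What
remains is the coboundary of a differential operator $b$, and is removed by
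$1\pm\hbar^kb$. To choose $b$, fix a $\mathrm{GL}_{2n}$-equivariant splitting of the
Hochschild differential on constant coefficient operators, and extend it linearly
over functions. All these operations are smooth in $x$ and $J$, and they commute
with the arrows of $\grp$.
\end{proof}

In particular, $X$ is covered by charts $U/\Gamma$, where $U$ is a ball in a
Hermitian vector space $V$, the finite group $\Gamma$ acts unitarily, and $\cA|_U$
is equivariantly the Moyal algebra. From now on, charts are of this kind.

\subsection{Koszul complexes}

\begin{lemma}\label{lem:conj}
Let $y_a$ be independent real linear functions and $Z_a$ constant complex vector
fields on a vector space. If the operators $T_a=y_a+\hbar Z_a$ commute, there is a
homogeneous second order operator $q$ with constant coefficients such that
$T_a=e^{\hbar q}y_ae^{-\hbar q}$ for all $a$.
\end{lemma}

\begin{proof}
Complete the $y_a$ to linear coordinates. Write
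$Z_a=\sum_bc_{ab}\partial_b+Z_a'$, where $\partial_b=\partial/\partial y_b$ and
$Z'_a$ kills all $y_b$. Commutativity says that $c_{ab}=c_{ba}$. Then
$q=\frac12\sum c_{ab}\partial_a\partial_b+\sum\partial_aZ_a'$ satisfies
$[q,y_a]=Z_a$ and $[q,Z_a]=0$.
\end{proof}

Over a chart, $\cB=\bigoplus_{f\in\Gamma}\cA_f$. Here $\cA_f$ is $\cA$ with the
right action twisted by $f$, placed on the graph $L_f=\{(fv,v)\}\subset U\times U$.
Let $u^a$ be a basis of real linear functions on $V$, with dual basis $\theta_a$. Put
\[
  T_a(w\otimes w')=w\otimes(u^a\star w')-(w\star f(u^a))\otimes w' .
\]
These operators on $\cE$ are $\cE$-linear, and they commute because $f$ is
symplectic. Let $\Kos_f$ be $\cE\otimes\Lambda^\bullet V$ with the differential
$\sum T_a\,\theta_a\wedge$. We augment it in degree $2n$ by
\begin{equation}\label{eq:aug}
  \cE\to\cA_f,\qquad w\otimes w'\mapsto w\star f(w').
\end{equation}

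\begin{proposition}\label{prop:kos}
\begin{enumerate}
\item[(a)] $\Kos_f$ is a resolution of $\cA_f[-2n]$. The compactly supported
  sections of the augmented complex over any manifold \'etale over $U\times U$ have
  a bounded $K$-linear contraction.
\item[(b)] $R\sHom_\cE(\cA_f,\cA_{fg})$ has cohomology only in degree $\ell(g)$,
  where it is the constant sheaf $K$ on $L_f\cap L_{fg}\cong U^g$. A generator is
  the map $\Kos_f\to\Kos_{fg}$ given by multiplication with a nonzero element
  $\mathrm{vol}\in\Lambda^{\ell(g)}N_g$.
\end{enumerate}
The same holds with smooth parameters, the constant sheaf in {\rm(b)} being replaced
by Laurent series of functions of the parameters.
\end{proposition}

\begin{proof}
(a) Modulo $\hbar$, the $T_a$ are independent linear equations $y_a$ of $L_f$. By
Lemma \ref{lem:conj}, $\Kos_f$ is conjugate to the ordinary Koszul complex of the
$y_a$, extended to Laurent series. By Hadamard's lemma this complex resolves the
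functions on $L_f$, with bounded contractions $h_i$ over small boxes. Take a
subordinate partition of unity $\phi_i$, and cut-off functions $\chi_i$ with
$\chi_i\phi_i=\phi_i$. The differential is linear over functions, so
$\sum\chi_ih_i\phi_i$ contracts the compactly supported sections. Finally,
\eqref{eq:aug} kills the images of the $T_a$. The map it induces from the cokernel
to $\cA_f$ is a series of differential operators on $L_f$ starting with the
identity, so it is invertible.

(b) Translating by $f\times1$, we may assume $f=1$. The complex
$\sHom_\cE(\Kos_1,\cA_g)$ is the Koszul complex on $\cA\otimes\Lambda^\bullet V$ of
the commuting operators
\[
  w\mapsto u^a\star w-w\star g(u^a)=(u^a-gu^a)\,w+\hbar Z_{u^a+gu^a}\,w .
\]
Choose the basis adapted to $V=N_g\oplus V^g$. For the directions in $N_g$, the
functions $u^a-gu^a$ are independent equations of $V^g$, and Lemma \ref{lem:conj}
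removes the second term. For the directions in $V^g$, the operators are
$2\hbar Z_{u^a}$. They commute with $q$ and span the constant vector fields along
$V^g$. So the complex is conjugate to the tensor product of the Koszul complex of
$V^g\subset V$ with the de Rham complex of $V^g$. Its cohomology is $K$ on $U^g$,
generated by $1\otimes\mathrm{vol}$, and $e^{\hbar q}$ fixes this element.

The differentials of $\Kos_1$ and $\Kos_g$ differ by an element of $\cE\otimes N_g$.
Hence multiplication by $\mathrm{vol}$ is a chain map, and its composite with
\eqref{eq:aug} is this generator. Parameters change nothing in either argument.
\end{proof}

\subsection{Passage to sheaves}\label{sec:sheaves}

\begin{proof}[Proof of Theorem \ref{thm:sheaf}]
The algebra $B\hat\otimes B^{\mathrm{op}}=\cE\rtimes(\grp\times\grp)$ is an ideal in
$B^e$ and contains $\cE_c=\Gamma_c(\grp_0\times\grp_0,\cE)$. For a $B^e$-module $M$
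put $\widetilde M=\cE\otimes_{\cE_c}M$. This is an equivariant sheaf: an arrow acts
through a cut-off function on a local bisection containing it. A stalk of
$\widetilde M$ is a direct limit of copies of $M$ along multiplication by shrinking
cut-off functions. Hence $M\mapsto\widetilde M$ is exact, and $\widetilde B=\cB$.
We obtain maps
\[
  c_M:\Ext^\bullet_{B^e}(M,B)\to\Ext^\bullet_\cE(\widetilde M,\cB)
\]
compatible with long exact sequences, and $c_B$ preserves Yoneda products. Call $M$
\emph{good} if $c_M$ is bijective. Direct sums and summands of good modules are
good. If two terms of a split short exact sequence are good, so is the third. We
show in three steps that $B$ is good.

\emph{Step 1.} For $W\subset\grp_0\times\grp_0$ open, let $M_W$ be the left ideal of
$B\hat\otimes B^{\mathrm{op}}$ of sections supported on arrows starting in $W$.
Choose a locally finite partition of unity $\phi_i\in C_c^\infty(W)$, and
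$\chi_i\in C_c^\infty(W)$ equal to $1$ near the support of $\phi_i$. The maps
$b\mapsto(b\phi_i)_i$ and $(b_i)_i\mapsto\sum b_i\chi_i$ exhibit $M_W$ as a summand
of a free module. The map $\lambda\mapsto\sum\lambda(\phi_i)$ identifies
$\Hom_{B^e}(M_W,B)$ with $\Gamma(W,\cB)$. On the other side,
$\widetilde M_W=j_!\cE$ for the \'etale map $j:W\to X\times X$. So its Ext into $\cB$
is $H^\bullet(W,\cB)$, which equals $\Gamma(W,\cB)$ because $\cB$ is soft. Thus $M_W$
is good.

\emph{Step 2.} For $O\subset X$ open, let $B_O\subset B$ consist of the sections
supported over $O$. Suppose $O=U'/\Gamma$ for an invariant open subset $U'$ of a
chart. Let $I$ be the bimodule of compactly supported sections of $\cA$ over
\[
  \{(g_1,g_2)\mid s(g_1)=t(g_2)\in U'\}.
\]
By Proposition \ref{prop:kos}(a), $I$ has a finite split resolution by the modules
$M_{U'\times U'}\otimes\Lambda^kV$, so it is good. Composition of arrows makes the
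displayed manifold a principal $\Gamma$-bundle over the arrows lying over $O$.
Therefore $B_O\cong I^\Gamma$ is a summand of $I$, and is good.

\emph{Step 3.} A partition of unity splits the sequence
\[
  0\to B_{O\cap O'}\to B_O\oplus B_{O'}\to B_{O\cup O'}\to0 .
\]
By induction on $k$, the module $B_O$ is good whenever $O$ lies in a union of $k$
open sets, each a disjoint union of open subsets of charts. The space $X$ is such a
union, since it is paracompact and has finite covering dimension.
\end{proof}

\section{Cup product on the Hochschild cohomology}\label{sec:cup}

\subsection{Decomposition into sectors}\label{sec:sectors}
We use the Thom isomorphism in the following form \cite[Ch.~III]{KS}. Let
$i:Z\to Z'$ be a proper immersion with complex normal bundle of real rank $c$. Then
$i^!K=K[-c]$, and hence
\begin{equation}\label{eq:thom}
  \Hom(i_*K,K[k])=H^{k-c}(Z,K)
\end{equation}
in the derived category of $Z'$. The morphism corresponding to $\mu$ acts on
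cohomology by $\alpha\mapsto i_*(\alpha\wedge\mu)$. The identification commutes with
transversal base change.

\begin{proof}[Proof of Theorem \ref{thm:sectors}]
Choose an injective resolution $\cJ$ of the $\Delta^{-1}\cE$-module $\cA$ on $X$. The
functor $\Delta_*$ is exact and has an exact left adjoint, so $\Delta_*\cJ$ is an
injective resolution of $\cB$. Over a chart it is $\bigoplus_f\cJ_f$, with $\cJ_f$
supported on $L_f$. Therefore
\[
  \sHom_\cE(\Delta_*\cJ,\Delta_*\cJ)=\bigoplus_{f,g\in\Gamma}\sHom_\cE(\cJ_f,\cJ_{fg}).
\]
The summand $(f,g)$ is supported on $L_f\cap L_{fg}\cong U^g$, and $\Gamma\times1$
permutes the summands with the same $g$ simply transitively. This decomposition by
pairs of branches of $\Delta$ does not depend on the chart. So the summands define a
complex $\cC$ on $\tX=X\times_{X\times X}X$ whose direct image is
$R\sHom_\cE(\cB,\cB)$. By Proposition \ref{prop:kos}(b), $\cC$ has a single cohomology
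sheaf on each component. It is a rank one local system $\cL$ in degree $\ell$. Thus
$\cC\cong\cL[-\ell]$ canonically, which proves the first claim.

Composition is matrix multiplication. It is the sum of the pairings
\begin{equation}\label{eq:pairing}
  \sHom(\cJ_1,\cJ_g)\otimes\sHom(\cJ_g,\cJ_{gh})\to\sHom(\cJ_1,\cJ_{gh})
\end{equation}
and their translates. (We compose from left to right, which is harmless since
Hochschild cohomology is graded commutative.) These pairings form a map of complexes
\[
  m_*(\pr_1^{-1}\cC\otimes\pr_2^{-1}\cC)\to\cC .
\]
Once $\cL$ is trivialized, this is a morphism
$m_*K\to K[\ell(g)+\ell(h)-\ell(gh)]$. By \eqref{eq:thom} and \eqref{eq:bundles} it
is given by a class $\mu$ of degree $\rk E$.
\end{proof}

\subsection{A Clifford algebra}\label{sec:cl}
In this subsection and the next, $Y$ is any connected orbifold, and $V\to Y$ is a
Hermitian vector bundle of complex rank $n$ with a unitary connection $\nabla$. A
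finite group $\Sigma=\langle g,h\rangle$ acts on $V$ by parallel unitary bundle
automorphisms. The bundles $N_f$, $E$ and $N'$ are defined as before.

Let $z_i$ be a local frame of the complex dual $F$ of $V$, and write
$\nabla^2z_j=\sum_iR_{ij}z_i$. Let $\zeta_i$ be the conjugate linear functions,
scaled by a multiple of $\hbar^{-1}$, for which $[\zeta_i,z_j]=\delta_{ij}$ in the
fibrewise Moyal product.

Let $\Cl$ be the graded algebra over the forms $\Omega_Y$ generated in degree one by
elements $\xi_i$ and $\eta_i$, which transform like $z_i$ and $\zeta_i$, subject to
\[
  \xi_i\xi_j+\xi_j\xi_i=0,\qquad \eta_i\eta_j+\eta_j\eta_i=0,\qquad
  \eta_i\xi_j+\xi_j\eta_i=-R_{ij}.
\]
It is locally free over $\Omega_Y$ on the ordered monomials. By the Bianchi identity,
$\nabla$ extends to a derivation of $\Cl$. We regard $(\eta_i,\xi_i)$ as the basis
dual to $(z_i,\zeta_i)$. Modulo forms of positive degree, $\Cl$ is then the exterior
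algebra of $V\otimes_{\mathbb R}K$.

\begin{lemma}\label{lem:spin}
There are elements $\tilde f\in\Cl$ of degree $\ell(f)$, for $f\in\Sigma$, which are
compatible with pullback in $Y$ and have the following properties.
\begin{enumerate}
\item[(i)] $\nabla\tilde f=0$, and $\tilde f\theta=f(\theta)\tilde f$ for each
  generator $\theta$.
\item[(ii)] Modulo forms of positive degree, $\tilde f$ is a nowhere vanishing
  section of $\Lambda^{\ell(f)}N_f\otimes K$.
\item[(iii)] $\tilde g\,\tilde h=e(E)\,e(N')\,\widetilde{gh}$, where $e$ denotes the
  Chern--Weil Euler form.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a fibre $F$ and replace $R$ by the generic element of $\End_\Sigma(F)$. Then
$\Cl$ becomes a free module over the polynomial functions on $\End_\Sigma(F)$. Over
the fraction field $R$ is invertible. So the formulas
\[
  \xi_i=z_i\wedge,\qquad \eta_i=-\textstyle\sum_jR_{ij}\iota_j ,
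\]
where $\iota_j$ is contraction, embed $\Cl$ into the endomorphisms of
$\Lambda^\bullet F$ over that field. Put $F_f=(1-f)F$, and let $\Lambda f$ be the
action of $f$ on $\Lambda^\bullet F$. Define
\[
  \tilde f=\det\Big(\frac{R}{2\pi i}\,\Big|\,F_f\Big)\,\Lambda f .
\]

We check that $\tilde f\in\Cl$. The matrix $R$ preserves $F=F_f\oplus F^f$. Choose
the frame so that $z_1,\dots,z_d$ span $F_f$. Expanding $\Lambda(1+(f-1))$ gives
\[
  \Lambda f=\sum\det(f-1)_{II'}\;\xi_{i_1}\cdots\xi_{i_k}\,\iota_{i'_k}\cdots\iota_{i'_1},
\]
summed over all pairs of subsets $I,I'\subset\{1,\dots,d\}$ of equal size $k$.
Substituting $\iota=-R^{-1}\eta$ introduces the $k\times k$ minors of
$(R|F_f)^{-1}$. By Jacobi's identity, $\det(R|F_f)$ times such a minor is a
polynomial in $R$ of degree $d-k$. Hence $\tilde f\in\Cl$, it has degree $2d=\ell(f)$,
and its term free of $R$ is
\begin{equation}\label{eq:lead}
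  (2\pi i)^{-d}\det(1-f\,|\,F_f)\;\xi_1\cdots\xi_d\,\eta_d\cdots\eta_1 .
\end{equation}
This proves (ii).

The commutation rule in (i) holds for $\Lambda f$, hence for $\tilde f$. Statement
(iii) follows from $\Lambda g\,\Lambda h=\Lambda(gh)$ and the multiplicativity of
determinants in \eqref{eq:bundles}. Finally, $\tilde f$ is invariant under the
centralizer of $\Sigma$. We may therefore substitute the curvature for $R$, and the
result is parallel by the Bianchi identity.
\end{proof}

\subsection{The product in the linear model}\label{sec:linear}
Let $\cW$ be the sheaf on the total space of $V$ of horizontal forms with Laurent
series coefficients, with the fibrewise Moyal product. Let $\cW^e$ be the
corresponding sheaf on $V\times_YV$. It has two commuting $\cW$-bimodule structures.
Up to the signs given by form degrees, they are
\[
  \text{outer: }\ a(w\otimes w')b=aw\otimes w'b,\qquad
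  \text{inner: }\ a\cdot(w\otimes w')\cdot b=wb\otimes aw' .
\]
Put $P=\cW^e\otimes_{\Omega_Y}\Cl$. The inner structure makes $P$ a bimodule over
$\cW\otimes_{\Omega_Y}\Cl$. Consider the elements
\[
  Q=\sum_i(\zeta_i\xi_i+z_i\eta_i),\qquad
  \hat R=\sum_{i,j}R_{ij}\,z_i\star\zeta_j,\qquad
  \check R=-\sum_i\xi_i\eta_i .
\]
On generators one checks that $\nabla^2=\ad\hat R$ on $\cW$ and
$\nabla^2=\ad\check R$ on $\Cl$. The element $Q$ is parallel and $\Sigma$-invariant,
and
\[
  Q^2=\sum_{i,j}z_j\star\zeta_i\,(\eta_j\xi_i+\xi_i\eta_j)+\sum_i\xi_i\eta_i
     =-\hat R-\check R .
\]
Let $Q^f$ be the result of applying $f$ to the factor $\cW$ only. Since $\hat R$ is
invariant, $(Q^f)^2=Q^2$. Define
\[
  d_fp=\nabla p+Q\cdot p-(-1)^{|p|}\,p\cdot Q^f,\qquad p\in P .
\]
On $P$, the operator $\nabla^2$ is the sum of the outer commutator with $\hat R$ and
the inner commutator with $\hat R+\check R$. Therefore
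\begin{equation}\label{eq:curv}
  d_f^2=[\hat R,\,\cdot\,]_\out .
\end{equation}

Let $\cH_{f,f'}$ be the sheaf of endomorphisms of $P$ that are linear for the outer
structure, with the differential
$\varphi\mapsto d_{f'}\varphi-(-1)^{|\varphi|}\varphi d_f$. By \eqref{eq:curv} this
is a complex. Let $\rho_g$ be right multiplication by $\tilde g$. Lemma
\ref{lem:spin}(i) and the invariance of $Q$ give $Q^f\tilde g=\tilde g\,Q^{fg}$. So
$\rho_g$ is a cocycle in $\cH_{f,fg}$. As before, $L_f\subset V\times_YV$ is the graph
of $f$.

\begin{lemma}\label{lem:H}
The complex $\cH_{f,fg}$ is acyclic outside $L_f\cap L_{fg}$. On $L_f\cap L_{fg}$,
the map $\beta\mapsto\beta\rho_g$ from the pulled back de Rham complex of $Y$ is a
quasi-isomorphism of degree $\ell(g)$. Hence
$\cH_{f,fg}\cong K_{L_f\cap L_{fg}}[-\ell(g)]$.
\end{lemma}

\begin{proof}
Filter by form degree, which is a finite filtration. In a local unitary
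$\Sigma$-equivariant trivialization of $V$, the graded object of $(P,d_f)$ consists of
copies of $\Kos_f$ with parameters in $Y$. Now apply Proposition \ref{prop:kos}(b) and
Lemma \ref{lem:spin}(ii). The last assertion follows from the Poincar\'e lemma.
\end{proof}

The same holds with $h$ or $gh$ in place of $g$. Consider the composition
\[
  \cH_{1,g}\otimes\cH_{g,gh}\to\cH_{1,gh}.
\]
By Lemma \ref{lem:H}, it is a morphism as in \eqref{eq:thom} for the inclusion
$i:V^\Sigma\to V^{gh}$, whose normal bundle is $N'$. It defines a class
\[
  \mu(V)\in H^{\rk E}(V^\Sigma,K)=H^{\rk E}(Y,K).
\]
This class commutes with pullback in $Y$, because the complexes, their composition
and the cocycles $\rho$ do.

\begin{proposition}\label{prop:mu}
$\mu(V)=e(E)$.
\end{proposition}

\begin{proof}
The cocycles $\rho_g$ and $\rho_h$ represent the unit classes. By Lemma
\ref{lem:spin}(iii), their composite is $e(E)e(N')\rho_{gh}$. Hence
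$i_*\mu(V)=e(E)e(N')$, and restricting to $Y$ gives
\[
  e(N')\,\big(\mu(V)-e(E)\big)=0 .
\]
Apply this to the bundle $V\boxtimes\mathcal O(1)$ on $Y\times\CP^{2n}$. There $e(N')$
is a monic polynomial of degree $\frac12\rk N'$ in the hyperplane class. Since
$\frac12(\rk N'+\rk E)\le2n$, multiplication by it is injective in degree $\rk E$. So
the proposition holds for this bundle. Restrict to $Y\times\{\mathrm{pt}\}$.
\end{proof}

\subsection{The general case}\label{sec:general}

\begin{proof}[Proof of Theorem \ref{thm:euler}]
Let $Y$ be a component of $X_3$. Let $V$ be the pullback of $TX$, with the pullback of
an invariant unitary connection. The tautological loops $g,h$ act on $V$ as in Section
\ref{sec:cl}. Pull back the data of Lemma \ref{lem:darboux} to $Y$. We write $\kappa$
both for the submersion $V_\varepsilon\to X$ and for the induced map
$V_\varepsilon\times_YV_\varepsilon\to X\times X$.

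\emph{A flat connection.} Differentiation along the fibres of $\kappa$, conjugated by
$\Theta$, is a derivation $D$ of $\cW$ with $D^2=0$. By the Poincar\'e lemma,
$(\cW,D)$ resolves $\kappa^{-1}\cA$. The difference $D-\nabla$ is a one-form on $Y$
with values in fibrewise differential derivations of the Moyal algebra of a ball.

Such a derivation is inner. Indeed, its values on linear functions are the components
of a closed one-form, whose primitive gives an inner derivation with the same values.
The difference kills all polynomials, so it is zero. Thus $D=\nabla+\ad\gamma$ for a
unique one-form $\gamma$ vanishing on the zero section. By uniqueness $\gamma$ is
$\Sigma$-invariant. Since $D^2=0$, the element $\hat R+\nabla\gamma+\gamma^2$ is
central, so it is a form on $Y$. By \eqref{eq:curv},
\[
  P_f=\big(P,\ d_f+[\gamma,\,\cdot\,]_\out\big)
\]
is a complex. It is a complex of $\kappa^{-1}\cE$-modules for the outer structure.

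\emph{$P_f$ is a resolution.} Let $\tau:\Cl\to\Omega_Y$ be the coefficient of the top
monomial. It commutes with $\nabla$. It kills graded commutators, because the
commutator with a generator lowers the length of a monomial. Hence
\[
  w\otimes w'\otimes c\mapsto \big(w\star f(w')\big)\,\tau(c)
\]
is a chain map from $P_f$ to $(\cW,D)[-2n]$, placed on $L_f$. Filtering by form degree
and applying Proposition \ref{prop:kos}(a) shows that it is a quasi-isomorphism. So
$P_f$ resolves $\kappa^{-1}\cA_f[-2n]$.

\emph{Comparison.} Sections of $\cH_{f,f'}$ commute with $[\gamma,\,\cdot\,]_\out$.
Thus $\cH_{f,f'}$ is a subcomplex of $\sHom_{\kappa^{-1}\cE}(P_f,P_{f'})$. We obtain
morphisms, compatible with composition,
\begin{equation}\label{eq:compare}
  \cH_{f,f'}\to R\sHom_{\kappa^{-1}\cE}(\kappa^{-1}\cA_f,\kappa^{-1}\cA_{f'})
  =\kappa^{-1}R\sHom_\cE(\cA_f,\cA_{f'}).
\end{equation}
The equality holds because $\cA_f$ locally has a finite free resolution. On the fibre
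over a point of $Y$, the complex $P_f$ restricts to $\Kos_f$ in the chart of Lemma
\ref{lem:darboux}. The cocycle $\rho_g$ restricts to multiplication by the element
\eqref{eq:lead} for $g$, which is a generator by Proposition \ref{prop:kos}(b). By
Lemma \ref{lem:H}, the maps \eqref{eq:compare} are therefore quasi-isomorphisms.

\emph{The trivialization.} For a loop $g$, let $\sigma(g)\in\cL_g$ be the generator
just described. It depends only on $g$ and on the chart centred at its base point.
Take $h=1$, so that $Y$ is a component of $\tX$. Then $\sigma$ is the restriction of
the global class $\rho_g$ to the zero section. So $\sigma$ is a nowhere vanishing
section of $\cL$. Running the same construction over $\tX\times[0,1]$ along a path of
almost complex structures shows that $\sigma$ does not depend on $J$.

\emph{The class $\mu$.} Return to a general $Y$. The maps \eqref{eq:compare} send
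\[
  \rho_g\in\cH_{1,g},\qquad \rho_h\in\cH_{g,gh},\qquad \rho_{gh}\in\cH_{1,gh}
\]
to the pullbacks of $\sigma$. On the zero section this is the definition of $\sigma$,
after translating by $g\times1$ in the second case. It then holds everywhere, since
the fibres are connected. So \eqref{eq:compare} identifies the pullback of
\eqref{eq:pairing} with the pairing that defines $\mu(V)$. By base change in
\eqref{eq:thom}, $\mu(V)$ is the pullback of $\mu$ under
$\kappa:V_\varepsilon^\Sigma\to X_3$. This map is the inclusion of $Y$ on the zero
section. Hence $\mu|_Y=\mu(V)=e(E)$ by Proposition \ref{prop:mu}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Comparison with the earlier formula}\label{sec:comp}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
If $E=0$ then $N'=0$. Indeed, $ghv=v$ implies $hv-v=g^{-1}v-v\in N_h\cap N_g=0$, so
$v$ is fixed by $g$ and $h$. By \eqref{eq:bundles}, we therefore have
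$\ell(gh)\le\ell(g)+\ell(h)$, with equality exactly when $E=0$. On the components
with $E=0$, the map $m$ is a finite covering and $m_*$ is the sum over its fibres.
These components contribute \eqref{eq:old} to \eqref{eq:new}. The other components
contribute terms of lower filtration, which vanish if $e(E)=0$. This proves (1) and (2).

For (3), give $\CP^2$ the Fubini--Study form and put $g=\operatorname{diag}(1,1,-1)$.
Fedosov's construction \cite{Fe}, applied to the Levi-Civita connection, provides an
invariant star product. The fixed locus of $g$ consists of a line $C$ and a point. Let
$x\in H^2(\CP^2)$ be the hyperplane class, and let $y$ be the unit of $H^0(C)$, which
has degree $2$. By \eqref{eq:add}, $H^\bullet(B,B)$ has the following basis:
\begin{itemize}
\item $1$ in degree $0$;
\item $x$ and $y$ in degree $2$;
\item $x^2$, $xy$ and the class of the isolated fixed point in degree $4$.
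\end{itemize}
On the component $C$ of $X_3$ belonging to the pair $(g,g)$, the bundle $E$ is the
normal bundle $\mathcal O(1)$ of $C$, and $m$ is the inclusion $C\subset\CP^2$. So
\eqref{eq:new} gives
\[
  y\cup y=m_*(x|_C)=x^2,
\]
whereas \eqref{eq:old} gives $y\cup y=0$.

For the cup product, $(ax+by)^2=(a^2+b^2)x^2+2ab\,xy$, which vanishes only for
$a=b=0$. Hence the elements of square zero are exactly those of degree $4$, and they
span a space of dimension three. For \eqref{eq:old} the elements of square zero also
include $y$, and span a space of dimension four. So the two algebras are not
isomorphic.

Both algebras are commutative and local, and the three-dimensional part of degree $4$
lies in the socle. Any linear functional vanishes on a nonzero element of that part,
and this element lies in the kernel of the associated pairing. So no trace is
nondegenerate.
\end{proof}

\begin{remark}
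Part (2) applies to linear quotients, to effective orbifolds with isolated
singularities, and to quotients of tori by affine actions. In particular, it
recovers the product found for the Weyl algebra in \cite{SA}.
\end{remark}

\begin{remark}
The gap in \cite{PPTT} lies at the end of Section 4.4 there. When $\ell$ is not
additive, the product of two fibrewise generators is shown to be a Hochschild
coboundary, and it is concluded that the product vanishes in the total complex. This
controls only the term of form degree zero. For a line bundle with $g=h=-1$, our
generator is $\tilde g=(R+2\xi\eta)/2\pi i$. Its leading term has square zero in the
exterior algebra. In $\Cl$, however, $(\xi\eta)^2=-R\,\xi\eta$, and so
$\tilde g^{\,2}=(R/2\pi i)^2$.
\end{remark}

\end{document}
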